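# Witnesses of stellar rank for light with an arbitrary number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stellar rank measures the Fock-state resources needed to prepare a state of light with Gaussian operations. The threshold of a stellar rank witness is usually found by an optimization that grows with the number of modes, although photon counters neither resolve these modes nor bound their number. Here we construct thresholds for such measurements that hold for any number of modes. The number of optimized parameters depends neither on the rank nor on the number of modes. For witnesses built from the total photon number, three real parameters give a valid threshold, and $3k$ parameters approach the optimal one with error $O(1/k)$. We apply the method to obtain two criteria that need no optimization. For every $n$, an $n$-photon probability above $4/5$ certifies stellar rank at least $n$, and we derive an exact formula for the best such constant. We also prove a cubic inequality, with optimal leading constant, between the probabilities of $n$ photons and of more than $n$ photons.

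## 1. Introduction

Many tasks in optical quantum technology require light that is not a mixture of Gaussian states [1,2]. Such states are graded by their genuine $n$-photon quantum non-Gaussianity [3] or, equivalently, by their stellar rank [4]. A pure state of $M$ modes has stellar rank less than $n$ if it can be written as

$$|\psi\rangle=\hat U_G|c\rangle, \tag{1}$$

where $\hat U_G$ is a Gaussian unitary and the core state $|c\rangle$ contains at most $n-1$ photons in total. A mixed state has rank less than $n$ if it is a mixture of states (1). The stellar function $F$ of a pure state is defined by $|\psi\rangle=F(\hat a_1^\dagger,\dots,\hat a_M^\dagger)|0\rangle$. The states (1) are exactly those with [4,5]

$$F(z)=P(z)e^{h(z)},\qquad h(z)=\tfrac12z^TAz+b^Tz,\qquad \deg P\le n-1, \tag{2}$$

where $P$ is a polynomial and $A$ is a complex symmetric matrix. Normalizability is equivalent to $\|A\|<1$.

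A bounded Hermitian operator $\hat W$ witnesses rank at least $n$ when its mean value exceeds the threshold $W_n^{(M)}$, the supremum over all $M$-mode states (1). Generalizing the fidelity witnesses of Chabaud *et al.* [6], Fiurášek [7] showed that

$$W_n^{(M)}=\sup_{\hat U_G}\ \max\mathrm{eig}\left(\hat\Pi_{\le n-1}\hat U_G^\dagger\hat W\hat U_G\hat\Pi_{\le n-1}\right), \tag{3}$$

where $\hat\Pi_{\le n-1}$ projects onto the space of core states. Thresholds have since been computed for pairs of click detectors [8], for mean values and variances of observables [9], and for displaced parity measurements [10]. Formula (3) removes the rank from the parameter count. However, it still contains up to $M(M+3)$ parameters and a matrix of dimension $\binom{n-1+M}{M}$.

This dependence on $M$ is a serious obstacle in photon counting, as noted in Ref. [7]. The detector adds up the photons from all temporal and spectral modes that reach it. The relevant threshold is therefore

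$$W_n^{(\infty)}=\sup_M W_n^{(M)},$$

and Eq. (3) bounds it only from below, which is of no use for certification. For $n=1$, particular criteria have been proved for any number of modes [11]. For higher ranks, Lachman *et al.* [3] applied single-mode thresholds to multimode light, supported by an approximate analysis of weak states and by Monte Carlo sampling of two-mode states. We know of no earlier proof of thresholds for such detectors that covers $n\ge2$ and all $M$.

Here we remove the number of unresolved modes from the construction. For any witness that depends on the total photon number, we obtain upper bounds on $W_n^{(\infty)}$ with $3k$ parameters, $k=1,2,\dots$, and we prove their convergence. For witnesses centred on the targeted photon number, the three-parameter bound becomes exact at large rank. The method extends to measurements with several beams and additional resolved modes, and in that form it contains Eq. (3) as a special case. It also yields closed-form criteria that hold for all $n$ and $M$ at once.

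Section 2 derives the thresholds and proves their convergence. Section 3 treats three examples, and Section 4 concludes.

## 2. Mode-independent witnesses of stellar rank

### 2.1 Construction of the thresholds

Let $\hat N$ be the total photon number operator, $\hat\Pi_m$ the projector onto $\hat N=m$, and $p_m$ the corresponding probability. We begin with the witnesses

$$\hat W=\sum_{m=0}^\infty w_m\hat\Pi_m, \tag{4}$$

where $w_m$ is a bounded real sequence. These include all linear combinations of the click probabilities of a multiplexed detector.

The norm of a state is $\|F\|^2=\int|F|^2d\mu$, where $d\mu(z)=\pi^{-M}e^{-|z|^2}d^{2M}z$ [12]. If $F_m$ is the homogeneous part of degree $m$ of a normalized $F$, then $p_m=\|F_m\|^2$.

Our idea is to restrict $F$ to a random subspace of small dimension, in the spirit of integration by slices in several complex variables [13]. Let $\mathcal F_{n,k}$ be the set of nonzero functions of the form (2) in $k$ variables, with *no* restriction on $\|A\|$. Let $G$ be an $M\times k$ matrix of independent, centred, circular complex Gaussian entries of variance $1/k$, and put

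$$f_G(\zeta)=F(G\zeta),\qquad \zeta\in\mathbb C^k.$$

A linear substitution cannot raise the degree of $P$ or $h$, so $f_G$ either vanishes or belongs to $\mathcal F_{n,k}$.

For fixed $\zeta$, the vector $G\zeta$ is distributed as $|\zeta|z/\sqrt k$ with $z$ drawn from $\mu$. Averaging over $G$ and using homogeneity, we get

$$\mathbb E\,\|(f_G)_m\|^2=p_m\int\left(\frac{|\zeta|^2}{k}\right)^m d\mu(\zeta)=\frac{p_m}{\lambda_m},\qquad \lambda_m=\prod_{j=0}^{m-1}\left(1+\frac jk\right)^{-1}. \tag{5}$$

The weights $\lambda_m$ do not depend on $M$. We associate with each $f\in\mathcal F_{n,k}$ the distribution

$$p_m[f]=\frac{\lambda_m\|f_m\|^2}{\sum_l\lambda_l\|f_l\|^2}. \tag{6}$$

The denominator is the mean of $|f|^2$ over the sphere $|\zeta|^2=k$, so it is always finite and positive. For $f=f_G$, its average over $G$ equals one by Eq. (5), and we can use it as a mixing weight.

It follows that *the photon number distribution of any state of rank less than $n$, in any number of modes, is a mixture of distributions* (6). Consequently,

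$$W_n^{(k)}\le W_n^{(\infty)}\le\overline W_n^{(k)}\equiv\sup_{f\in\mathcal F_{n,k}}\sum_m w_m\,p_m[f]. \tag{7}$$

We now eliminate $P$ in the way the core state is eliminated in Ref. [7]. For fixed $h$, the last sum is a ratio of two Hermitian forms in the coefficients of $P$. Denote their matrices by $\mathsf W_h$ and $\mathsf S_h>0$. We arrive at the mode-independent threshold

$$\boxed{\ \overline W_n^{(k)}=\sup_h\ \max\mathrm{eig}\left(\mathsf S_h^{-1}\mathsf W_h\right).\ } \tag{8}$$

A unitary change of variables preserves the distribution (6) and makes $A$ diagonal and nonnegative. Thus $3k$ real parameters remain, and the matrices have dimension $\binom{n-1+k}{k}$.

The case $k=1$ is especially simple. Here $\lambda_m=1/m!$, so $f=\sum_m\varphi_m\zeta^m$ has $p_m[f]\propto|\varphi_m|^2$, and the normalization is the mean of $|f|^2$ on the unit circle. Write $e^{a\zeta^2+b\zeta}=\sum_m g_m\zeta^m$, with $g_m=0$ for $m<0$. Then

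$$(\mathsf W_h)_{jl}=\sum_m w_m\,g^*_{m-j}g_{m-l},\qquad(\mathsf S_h)_{jl}=\sum_m g^*_{m-j}g_{m-l},\qquad 0\le j,l\le n-1.$$

An $n\times n$ eigenvalue problem with parameters $a\ge0$ and $b\in\mathbb C$ therefore gives a threshold for arbitrarily many modes. This is the size that Eq. (3) requires for a single mode.

### 2.2 Convergence to the optimal threshold

Since $\lambda_m\to1$ as $k\to\infty$, one expects the interval (7) to close. The difficulty is that $\mathcal F_{n,k}$ contains functions that are not normalizable states. To handle them, we first show that a state of low rank with appreciable weight on low photon numbers has bounded energy, uniformly in the number of modes.

By the Bloch–Messiah decomposition [14], we may take $\hat U_G=\bigotimes_j\hat D(\alpha_j)\hat S(r_j)$, a product of displacements and squeezers. Indeed, one of the two passive interferometers is absorbed in $|c\rangle$, and the other changes neither $p_m$ nor $\|A\|$. Define

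$$E=\sum_j\left(\sinh^2r_j+|\alpha_j|^2\right).$$

Fix $0<\beta\le1$, set $\kappa=1-e^{-2\beta}$, and consider for one mode

$$\hat X=e^{-\beta\hat n/2}\,\hat U^\dagger e^{-\beta\hat n}\hat U\,e^{-\beta\hat n/2},\qquad\hat U=\hat D(\alpha)\hat S(r).$$

This operator is proportional to a Gaussian density matrix. Its eigenvalues form a geometric sequence with some ratio $\xi\in(0,1)$, so $\|\hat X\|=(1-\xi)\mathrm{Tr}\hat X$. The trace is proportional to the overlap of a thermal state with its squeezed and displaced copy. Integrating the product of their Wigner functions gives

$$\mathrm{Tr}\hat X=\frac{e^{-Q}}{\kappa\cosh r},\qquad Q=2\tanh\frac\beta2\left[\frac{(\mathrm{Re}\,\alpha)^2}{1+e^{2r}}+\frac{(\mathrm{Im}\,\alpha)^2}{1+e^{-2r}}\right]\ge\frac{|\alpha|^2\tanh(\beta/2)}{2\cosh^2r}.$$

Conjugation by $\hat X$ acts affinely on $(\hat a,\hat a^\dagger)$, and its linear part has eigenvalues $\xi^{\pm1}$. In this action, $e^{-\beta\hat n}$ is represented by $\mathrm{diag}(e^{-\beta},e^\beta)$. The squeezer is represented by the matrix with diagonal entries $\cosh r$ and off-diagonal entries $\sinh r$. Taking the trace of the product yields

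$$\xi+\xi^{-1}=2\cosh2\beta+4\sinh^2\beta\,\sinh^2r.$$

This implies $1-\xi=2\sqrt\xi\sinh\beta\cosh r$. It also implies $\xi\le e^{-2\beta}$, and hence $\xi^{-1}\ge e^{2\beta}(1+\kappa^2\sinh^2r)$. Thus $\|\hat X\|=e^{\beta-Q}\sqrt\xi$, and

$$\|\hat X\|^{-2}\ge(1+\kappa^2\sinh^2r)(1+2Q)\ge1+\frac{\beta^3}{3}\left(\sinh^2r+|\alpha|^2\right).$$

The last step uses $1+\kappa^2\sinh^2r\ge\kappa^2\cosh^2r$ and $\kappa^2\tanh(\beta/2)\ge\beta^3/3$.

The norms multiply over the modes. Since $\hat\Pi_{\le K}\le e^{\beta(K-\hat N)}$ and $\langle c|e^{\beta\hat N}|c\rangle\le e^{\beta n}$, we find

$$\sum_{m\le K}p_m\le e^{\beta(K+n)}\left(1+\beta^3E/3\right)^{-1/2}.$$

The choice $\beta=1/(K+n)$ shows that every state (1) obeys

$$\sum_{m\le K}p_m\ge\varepsilon\quad\Longrightarrow\quad1+E\le\frac{3e^2(K+n)^3}{\varepsilon^2}. \tag{9}$$

The quantity $E$ also controls $A$ and the photon number fluctuations. Let $\hat c_j=\hat U_G^\dagger\hat a_j\hat U_G=\hat a_j\cosh r_j+\hat a_j^\dagger\sinh r_j+\alpha_j$. For a unit vector $v$ with at most $n$ photons, the triangle inequality gives

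$$\Big(\sum_j\|\hat c_jv\|^2\Big)^{1/2}\le\sqrt{n(1+E)}+\sqrt{(n+1)E}+\sqrt E\le3\sqrt{(n+1)(1+E)}.$$

We apply this twice to $\sum_{i,j}\|\hat c_i\hat c_j|c\rangle\|^2$, and we recall that the singular values of $A$ are $|\tanh r_j|$. The result is

$$\langle\hat N(\hat N-1)\rangle\le81(n+1)^2(1+E)^2,\qquad\|A\|^2\le\frac{E}{1+E}. \tag{10}$$

We return to the interval (7). Shift and rescale the witness so that $0\le w_m\le1$, and suppose that for some $K$ and $\delta>0$,

$$w_m\le\overline W_n^{(k)}-\delta\qquad\text{for all }m>K. \tag{11}$$

Let $B$ be the bound on $\langle\hat N(\hat N-1)\rangle$ that Eqs. (9) and (10) give for $\varepsilon=\delta/4$. Assume $k>B$, and take any $f\in\mathcal F_{n,k}$ with $\sum_mw_mp_m[f]\ge\overline W_n^{(k)}-\delta/2$. Condition (11) then forces $\sum_{m\le K}p_m[f]\ge\delta/2$.

Let $A$ now denote the matrix in the exponent of $f$. On the interval $I=\{t:0<t\le1,\ t\|A\|<1\}$, the attenuated function $f(\sqrt t\,\zeta)$ describes a physical $k$-mode state of rank less than $n$. Its photon statistics are $p_m(t)\propto t^m\|f_m\|^2$. Define the continuous function

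$$\ell(t)=\sum_m\lambda_mp_m(t).$$

Reweighting a distribution by $t^m$, with $t\le1$, cannot reduce its relative weight on $m\le K$. Therefore

$$\sum_{m\le K}p_m(t)\ge\sum_{m\le K}\lambda_mp_m(t)\ge\frac\delta2\,\ell(t).$$

Together with Eqs. (9) and (10) and the inequality $\lambda_m\ge1-m(m-1)/(2k)$, this gives

$$\ell(t)\ge\frac12\quad\Longrightarrow\quad\ell(t)\ge1-\frac B{2k}>\frac12. \tag{12}$$

As $t\to0$, the statistics concentrate on the lowest degree present in $P$, so $\ell(0^+)\ge1-n^2/(2k)>1/2$. By Eq. (12), $\ell$ never takes the value $1/2$. Hence $\ell>1/2$ throughout $I$.

Equations (9) and (10) now keep $t\|A\|$ bounded away from one on all of $I$. This is possible only if $\|A\|<1$. Thus $f$ is itself normalizable, and

$$W_n^{(k)}\ge\sum_mw_m\lambda_mp_m(1)=\ell(1)\sum_mw_mp_m[f]\ge\left(1-\frac B{2k}\right)\sum_mw_mp_m[f].$$

Taking the supremum over $f$, we conclude that condition (11) implies

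$$\boxed{\ 0\le\overline W_n^{(k)}-W_n^{(k)}\le\frac Bk,\qquad B\le C\,\frac{n^2(K+n)^6}{\delta^4},\ } \tag{13}$$

where $C$ is an absolute constant. For $k\le B$ the statement is trivial.

If $\limsup_mw_m<W_n^{(\infty)}$, then $K$ and $\delta$ can be chosen independently of $k$. Both ends of the interval (7) then converge to $W_n^{(\infty)}$ with error $O(1/k)$.

Convergence also holds whenever $w_m$ has a limit $w_\infty$, as it does for click detectors. Bright coherent states show that $W_n^{(k)}\ge w_\infty$. Given $\delta$, choose $K$ such that $w_m\le w_\infty+\delta$ for $m>K$. Either the interval has width at most $2\delta$, or condition (11) holds. Its width therefore never exceeds $\max(2\delta,B/k)$.

### 2.3 Exactness at large rank

Witnesses designed for $n$-photon light often have the form $w_m=v_{m-n}$, where $(v_j)_{j\in\mathbb Z}$ is a fixed bounded sequence. For such a family, replacing $f$ by $\zeta f$ shows that $\overline W_n^{(1)}$ is nondecreasing in $n$. Call its limit $W_*$.

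Given $f=\sum_m\varphi_m\zeta^m\in\mathcal F_{n,1}$, consider $z^Jf(z/\sqrt J)$. For large integer $J$, this is the stellar function of a single-mode state of rank less than $n+J$. Its photon statistics are

$$p_{J+m}\propto|\varphi_m|^2\prod_{i=1}^m\left(1+\frac iJ\right).$$

The product decreases to one as $J$ grows. By dominated convergence, the mean value of the witness of order $n+J$ tends to $\sum_mv_{m-n}p_m[f]$. Hence $\liminf_JW_{n+J}^{(1)}\ge\overline W_n^{(1)}$ for every $n$. Combining this with Eq. (7), we obtain

$$\sup_{n,M}W_n^{(M)}=\lim_{n\to\infty}W_n^{(1)}=\lim_{n\to\infty}W_n^{(\infty)}=\lim_{n\to\infty}\overline W_n^{(1)}=W_*. \tag{14}$$

For these witnesses the three-parameter threshold is asymptotically exact, and any advantage from additional modes disappears at large rank.

### 2.4 Several beams and resolved modes

Consider next $L$ modes on which the witness acts arbitrarily, together with $d$ beams that each carry $M$ unresolved internal modes. We require only that $\hat W$ commute with any passive transformation in $U(M)$ applied identically to all beams. This allows interferometers between the beams, photon counting at their outputs, and any number of measurement settings.

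The Hilbert space decomposes as [15]

$$\bigoplus_\nu\mathcal H_L\otimes S_\nu(\mathbb C^d)\otimes S_\nu(\mathbb C^M).$$

Here $\mathcal H_L$ describes the resolved modes, $\nu$ runs over Young diagrams with at most $d$ rows, and $S_\nu$ is the associated irreducible representation. By Schur's lemma, $\hat W=\bigoplus_\nu\hat W_\nu\otimes\hat I$. Adding empty internal modes leaves the blocks $\hat W_\nu$ unchanged, so the same blocks describe the measurement for every $M$.

Write the stellar function as $F(y,Z)$, with $y\in\mathbb C^L$ and $Z\in\mathbb C^{M\times d}$. For $k\ge d$, put $f_G(y,\zeta)=F(y,G\zeta)$ with $\zeta\in\mathbb C^{k\times d}$. This substitution acts as $S_\nu(G^T)$ on the last tensor factor only. Wick's theorem gives

$$\mathbb E\left[(G^*G^T)^{\otimes m}\right]=\sum_{\pi}k^{\mathrm{cyc}(\pi)-m}\,\hat\pi,$$

where $\hat\pi$ permutes the $m$ factors and $\mathrm{cyc}(\pi)$ counts cycles. By the identity of Jucys [16], on the symmetry type $\nu$ this operator equals the scalar

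$$\lambda_\nu^{-1}=\prod_{(i,j)\in\nu}\left(1+\frac{j-i}k\right)>0,$$

where $(i,j)$ is the box in row $i$ and column $j$.

Set $\hat\Lambda=\bigoplus_\nu\lambda_\nu\hat I$, which commutes with $\hat W$. Then $\mathbb E\langle f_G|\hat\Lambda|f_G\rangle=1$ and $\mathbb E\langle f_G|\hat W\hat\Lambda|f_G\rangle=\langle\psi|\hat W|\psi\rangle$. As before, we obtain

$$W_n^{(k)}\le W_n^{(\infty)}\le\overline W_n^{(k)}=\sup_f\frac{\langle f|\hat W\hat\Lambda|f\rangle}{\langle f|\hat\Lambda|f\rangle}, \tag{15}$$

where $f\in\mathcal F_{n,L+dk}$ ranges over functions with a finite denominator. After elimination of $P$, at most $(L+dk)(L+dk+3)$ real parameters remain, for all $n$ and $M$. For $d=0$ we have $\hat\Lambda=\hat I$ and recover Eq. (3).

The interval (15) closes as $k\to\infty$ if $\|\hat W(\hat I-\hat\Pi_{\le K})\|\to0$ as $K\to\infty$, where photons in all modes are counted. To prove this, let $\|\hat W\|\le1$. Bright coherent states give $W_n^{(k)}\ge0$, so it suffices to treat $\overline W_n^{(k)}\ge\delta$ for arbitrary fixed $\delta>0$. Choose $K$ so that the above norm is at most $\delta/4$. If the ratio in Eq. (15) is at least $\delta/2$, the normalized vector $\hat\Lambda^{1/2}f$ has weight at least $\delta^2/16$ on $\hat N\le K$.

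For $k\ge2d$, at most $d(d-1)/2$ factors of $\lambda_\nu$ exceed one, and none exceeds two. Each factor differs from one by at most $2|\nu|/k$, where $|\nu|$ is the number of boxes. Hence $\hat\Lambda\le C_d$ and $|\hat\Lambda-\hat I|\le C_d\hat N^2/k$, with $C_d$ depending only on $d$.

We now attenuate all variables and let $\ell(t)$ be the mean of $\hat\Lambda$ in the attenuated state. Whenever $\ell(t)\ge1/2$, Eq. (9) applies with $\varepsilon=\delta^2/(32C_d)$, and Eq. (10) gives $\langle|\hat\Lambda-\hat I|\rangle=O(1/k)$. The continuity argument following Eq. (12) then shows that $f$ is normalizable for large $k$. Since $\hat W$ commutes with $\hat\Lambda$, its physical mean value differs from the ratio (15) by $O(1/k)$, which proves the claim.

## 3. Examples of mode-independent witnesses

### 3.1 Witnesses based on the $n$-photon probability

Let $\hat W=\hat\Pi_n$, and denote the constant $W_*$ of Eq. (14) by $p_*$. It is the supremum of $p_n$ over all $n$, all numbers of modes, and all states of rank less than $n$.

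To determine it, we work with square-integrable functions on the circle $\zeta=e^{i\theta}$. For fixed $h$, the maximum of $p_n[f]$ is the squared norm of the projection of $\zeta^n$ onto $e^h\,\mathrm{span}(1,\dots,\zeta^{n-1})$. Divide by $\zeta^n$ and let $n\to\infty$. The maximum increases to the squared norm of the projection of $1$ onto $e^hH_-$, where $H_-$ is the closed span of the negative powers of $\zeta$.

Multiplication by $e^{\pm h^*}$ preserves $H_-$. Hence $e^hH_-=uH_-$ with $u=e^{h-h^*}$. Since $|u|=1$, the squared norm in question is the weight of $u^*$ on $H_-$, which equals the weight of $u$ on positive powers.

After a rotation, $h=(x\zeta+ye^{i\chi}\zeta^2)/2$ with real $x,y,\chi$, and $u=\exp\{i[x\sin\theta+y\sin(2\theta+\chi)]\}$. Expanding in Bessel functions, we obtain the exact expression

$$p_*=\sup_{x,y,\chi}\sum_{j=1}^\infty|u_j|^2,\qquad u_j=\sum_{l=-\infty}^\infty J_{j-2l}(x)J_l(y)e^{il\chi}. \tag{16}$$

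We bound $p_*$ from above by the fourth-moment method [17]. Let $X$ be a random integer with distribution $|u_j|^2$, and let $T=x\cos\theta+2y\cos(2\theta+\chi)$. Then $-i\partial_\theta u=Tu$ and $-\partial_\theta^2u=(T^2-iT')u$. With brackets denoting averages over $\theta$, Parseval's identity gives $\mathbb EX=0$ and

$$\mathbb EX^2=\tfrac12x^2+2y^2\equiv\sigma^2,$$

$$|\mathbb EX^3|=|\langle T^3\rangle|\le\tfrac32x^2|y|\le\sqrt{2/3}\,\sigma^3,$$

$$\mathbb EX^4=\langle T^4+T'^2\rangle=\tfrac32\sigma^4+3x^2y^2+\tfrac12x^2+8y^2\le\tfrac94\sigma^4+4\sigma^2.$$

For $Y=X-1$, it follows that $\mathbb EY^4\le2.25\sigma^4+3.3\sigma^3+10\sigma^2+1$.

For $s>0$, the polynomial

$$\Phi(Y)=-Y(Y-s)^2(Y+2s)=-Y^4+3s^2Y^2-2s^3Y$$

is nonpositive when $Y\ge0$. Its global maximum is $(9+6\sqrt3)s^4/4<4.85s^4$. Therefore

$$4.85\,s^4\,\Pr(X\le0)\ge\mathbb E\Phi=3s^2(\sigma^2+1)+2s^3-\mathbb EY^4.$$

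With $s=1+5\sigma/4$, expansion in powers of $\sigma$ gives

$$\mathbb E\Phi-0.97s^4\ge0.06\sigma^4+\sigma\,(0.5\sigma^2-2.1\sigma+10)+3>0.$$

Thus $\Pr(X\le0)\ge1/5$ for all $x,y,\chi$.

For a lower bound, take $(x,y,\chi)=(2.5,1.1,\pi)$. The standard values of the Bessel functions [18] are

$$J_{0,\dots,6}(2.5)=-0.0484,\ 0.4971,\ 0.4461,\ 0.2166,\ 0.0738,\ 0.0195,\ 0.0042,$$

$$J_{0,\dots,4}(1.1)=0.7196,\ 0.4709,\ 0.1366,\ 0.0257,\ 0.0036.$$

They give $u_{1,\dots,4}=0.667,\ 0.438,\ -0.131,\ -0.173$, each to within $10^{-3}$. The squares of these four terms already add up to more than $0.68$. We have shown that every state of rank less than $n$ satisfies

$$\boxed{\ p_n\le p_*,\qquad 0.68<p_*\le\tfrac45.\ } \tag{17}$$

Counting exactly $n$ photons with probability above $4/5$ thus certifies rank at least $n$, however large $n$ is and however the photons are spread over the modes.

The bound also applies to fidelity witnesses, which do resolve the modes. The fidelity of a state with any target containing exactly $n$ photons is at most $p_n$. Every such target, including products of single photons and NOON states, therefore has fidelity at most $p_*$ with all states of lower rank. In the language of Ref. [19], its $\epsilon$-approximate stellar rank equals $n$ for every $\epsilon<1-p_*$. No larger constant is possible, because by Eq. (14) the best fidelity of the Fock state $|n\rangle$ with states of lower rank converges to $p_*$. These fidelities were evaluated numerically for small $n$ in Ref. [6].

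### 3.2 Witnesses based on suppression of higher photon numbers

Losses quickly reduce $p_n$. It is then better to compare $p_n$ with $q=\sum_{m>n}p_m$, following the strategy of Refs. [1,3]. The three-parameter reduction lets us do so analytically.

Take $f=Pe^h=\sum_m\varphi_m\zeta^m\in\mathcal F_{n,1}$ with $\sum_m|\varphi_m|^2=1$. Let $\omega=e^{2\pi i/3}$ and form the product known from Graeffe's root-powering method,

$$\mathcal T[f](\zeta)=f(\zeta)f(\omega\zeta)f(\omega^2\zeta).$$

Since $h(\zeta)+h(\omega\zeta)+h(\omega^2\zeta)=0$, the Gaussian factor cancels. Thus $\mathcal T[f]=\mathcal T[P]$ is a polynomial of degree at most $3n-3$.

Split $f=f_-+f_+$, where $f_-$ contains the powers up to $\zeta^n$. Then $\Delta=\mathcal T[f_-]-\mathcal T[f]$ is a polynomial of degree at most $3n$, and its coefficient of $\zeta^{3n}$ is $\varphi_n^3$. The function $|\zeta^{3n}\Delta(1/\zeta)|^{2/3}$ is subharmonic, so its value at zero is at most its mean on the unit circle:

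$$|\varphi_n|^2\le\left\langle|\Delta|^{2/3}\right\rangle. \tag{18}$$

Put $R_\pm(\zeta)=\frac13\sum_{j=0}^2|f_\pm(\omega^j\zeta)|^2$ and expand $\Delta$ in powers of $f_+$. The three terms with one factor $f_+$ have total modulus at most $3R_-\sqrt{R_+}$. This follows from the Cauchy–Schwarz inequality and $ab+bc+ca\le(a+b+c)^2/3$. In the same way, the terms with two such factors contribute at most $3R_+\sqrt{R_-}$. The last term is at most $R_+^{3/2}$, by the inequality of arithmetic and geometric means. Hence

$$|\Delta|^{2/3}\le\Psi(R_-,R_+)\equiv R_+^{1/3}\left(3R_-+3\sqrt{R_-R_+}+R_+\right)^{2/3}.$$

The function $\Psi$ is a weighted geometric mean of nonnegative concave functions, so it is concave. The circle averages of $R_-$ and $R_+$ are $1-q$ and $q$. Equation (18) and Jensen's inequality therefore give $p_n\le\Psi(1-q,q)$ for each distribution $p_m[f]$. Concavity extends this to their mixtures. By Section 2.1, every state of rank less than $n$, in any number of modes, obeys

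$$\boxed{\ p_n^3\le q\left(3-2q+3\sqrt{q(1-q)}\right)^2.\ } \tag{19}$$

A violation certifies rank at least $n$. For example, $q\le10^{-3}$ and $p_n\ge0.22$ suffice for every $n$. A state with exactly $n$ photons violates Eq. (19) after any loss with nonzero transmittance.

For small $q$, the bound reads $p_n^3\le9q\,[1+O(\sqrt q)]$. Cubic scaling was found in Ref. [3] as an approximation to the single-mode thresholds, using weakly squeezed and displaced Fock states. The same states show that the constant $9$ is optimal. For $F\propto z^{n-1}e^{bz-b^2z^2/2}$ and real $b\to0$, we have

$$p_n\simeq nb^2,\qquad q\simeq\frac{n(n+1)(n+2)}9b^6,\qquad\frac{p_n^3}q\to\frac{9n^2}{(n+1)(n+2)}.$$

The exponent is thus optimal for every $n$, and no constant below $9$ works for all $n$.

The result also covers the balanced detector of Ref. [3], which has $n+1$ on–off channels. Let $P_s$ be the probability that $n$ specified channels click, and $P_e$ the probability that all of them click. Exactly $n$ photons produce the first event with probability $\gamma=n!/(n+1)^n$. More than $n$ photons produce the second with probability at least $\gamma$. Hence $P_s\le\gamma p_n+q$ and $q\le P_e/\gamma$. Using $\Psi(1-q,q)\le\Psi(1,q)$, we find that rank less than $n$ implies

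$$P_s\le\gamma\left[\left(1+\sqrt{P_e/\gamma}\right)^3-1\right]^{2/3}+\frac{P_e}\gamma. \tag{20}$$

The overall detection efficiency need not be known, because loss cannot increase the stellar rank [19].

### 3.3 Witnesses based on photon pairs

Our last example shows that single-mode thresholds can fail for multimode light, and that the order $1/k$ in Eq. (13) cannot be improved. Take $n=1$ and $\hat W=\hat\Pi_2-g\hat\Pi_1$ with $g>0$. A pure Gaussian state has

$$p_1=p_0|b|^2,\qquad p_2=\tfrac12p_0\|A+bb^T\|_2^2\le p_0\left(\tfrac12\|A\|_2^2+|b|^2+\tfrac12|b|^4\right),$$

where $\|\cdot\|_2$ is the Frobenius norm.

For $b=0$, the mean value of $\hat W$ is $\frac12\big(\sum_jx_j\big)\prod_j\sqrt{1-x_j}$, where $x_j=\tanh^2r_j$. At fixed sum, the product is largest for equal $x_j$, and the optimal common value is $2/(M+2)$. One mode already achieves $3^{-3/2}$.

Any competing state must therefore have $p_2\ge3^{-3/2}$. By Eq. (9), its $E$ is at most an absolute constant $E_0$. Since $b_j=\alpha_j-\alpha_j^*\tanh r_j$, we also have $|b|^2\le4E_0$. For $g\ge1+2E_0$, it follows that $p_2-gp_1\le p_0\|A\|_2^2/2$. Moreover, the symmetry $z\to-z$ gives

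$$p_0^{-1}=\int\left|e^{z^TAz/2}\right|^2\cosh\left(2\,\mathrm{Re}\,b^Tz\right)d\mu,$$

so $p_0$ is largest at $b=0$. For such $g$, the exact thresholds are

$$W_1^{(M)}=\left(1+\frac2M\right)^{-1-M/2}=\frac1e-\frac1{eM}+O(M^{-2}). \tag{21}$$

A two-mode Gaussian state reaches $1/4$, so the single-mode threshold $3^{-3/2}$ would falsely certify it as quantum non-Gaussian. Furthermore, the interval (7) has width at least $W_1^{(\infty)}-W_1^{(k)}\sim1/(ek)$.

## 4. Conclusions and outlook

We have shown that unresolved modes can be removed from the construction of stellar rank witnesses. Restricting the stellar function to random subspaces gives thresholds that hold for any number of such modes, with a parameter count independent of that number and of the rank. The first level of the construction already yields the criteria (17), (19) and (20), which need no optimization.

Some limitations remain. We do not reduce the cost of Eq. (3) for a general witness that resolves every mode. The optimization (8), like (3), is not convex, although its dimension is now fixed. The constant in Eq. (13) is crude, and in practice the accuracy is better read from the two ends of the interval (7).

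The formula (16) for $p_*$ is exact, but we have located its value only between $0.68$ and $0.8$. A validated three-parameter computation should narrow this range. It also remains open whether the particular single-mode click thresholds of Ref. [3] hold unchanged for multimode light at each finite $n$. Equations (7) and (13) reduce this question, at any prescribed accuracy, to a finite-dimensional problem.

## References

1. R. Filip and L. Mišta, Jr., "Detecting quantum states with a positive Wigner function beyond mixtures of Gaussian states," Phys. Rev. Lett. **106**, 200401 (2011).
2. M. Walschaers, "Non-Gaussian quantum states and where to find them," PRX Quantum **2**, 030204 (2021).
3. L. Lachman, I. Straka, J. Hloušek, M. Ježek, and R. Filip, "Faithful hierarchy of genuine n-photon quantum non-Gaussian light," Phys. Rev. Lett. **123**, 043601 (2019).
4. U. Chabaud, D. Markham, and F. Grosshans, "Stellar representation of non-Gaussian quantum states," Phys. Rev. Lett. **124**, 063605 (2020).
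5. U. Chabaud and S. Mehraban, "Holomorphic representation of quantum computations," Quantum **6**, 831 (2022).
6. U. Chabaud, G. Roeland, M. Walschaers, F. Grosshans, V. Parigi, D. Markham, and N. Treps, "Certification of non-Gaussian states with operational measurements," PRX Quantum **2**, 020333 (2021).
7. J. Fiurášek, "Efficient construction of witnesses of stellar rank of nonclassical states of light," Opt. Express **30**, 30630 (2022); arXiv:2412.14356.
8. J. Fiurášek, "Certification of stellar ranks of quantum states of light with a pair of click detectors," arXiv:2506.18391.
9. J. Provazník, Š. Bräuer, V. Kala, J. Fiurášek, and P. Marek, "Witnesses of non-Gaussian features as lower bounds of stellar rank," arXiv:2603.03185.
10. O. Hahn, A. Maltesson, V. Upreti, M. Ellerbroek, A. Ferraro, S. Rahimi-Keshari, U. Chabaud, and G. Ferrini, "Witnessing and quantifying stellar rank with the Wigner function," arXiv:2610.40827.
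11. J. Fiurášek, L. Lachman, and R. Filip, "Quantum non-Gaussianity criteria based on vacuum probabilities of original and attenuated state," New J. Phys. **23**, 073005 (2021).
12. V. Bargmann, "On a Hilbert space of analytic functions and an associated integral transform," Commun. Pure Appl. Math. **14**, 187 (1961).
13. W. Rudin, *Function Theory in the Unit Ball of* $\mathbb C^n$ (Springer, 1980), Sec. 1.4.
14. S. L. Braunstein, "Squeezing as an irreducible resource," Phys. Rev. A **71**, 055801 (2005).
15. R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants* (Springer, 2009).
16. A.-A. A. Jucys, "Symmetric polynomials and the center of the symmetric group ring," Rep. Math. Phys. **5**, 107 (1974).
17. S. He, J. Zhang, and S. Zhang, "Bounding probability of small deviation: a fourth moment approach," Math. Oper. Res. **35**, 208 (2010).
18. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Chap. 9.
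19. O. Hahn, M. Garnier, G. Ferrini, A. Ferraro, and U. Chabaud, "Assessing non-Gaussian quantum state conversion with the stellar rank," arXiv:2410.23721.
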